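\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N_0}
\newcommand{\C}{\mathcal C}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathfrak D}
\newcommand{\Wb}{\overline W}
\newcommand{\pset}{{\underline p}}
\DeclareMathOperator{\CE}{CE}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ve}{ve}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}

\title[Multisimplicial manifolds]{Multisimplicial manifolds: decompositions, Weil algebras and the van Est map}
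\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper proves that differentiation commutes with the Artin--Mazur codiagonal, a statement that Cabrera and del Hoyo left open for bisimplicial manifolds. Near the base, we identify each level of an $n$-simplicial manifold with a decomposed multiple vector bundle. We deduce that differentiation in the $n$ directions, in any order, gives a free multigraded algebra, whose total algebra is the Chevalley--Eilenberg algebra of the codiagonal. We then prove a van Est theorem for $n$-simplicial manifolds. As an application, the Lie $2$-groupoid of a double Lie groupoid differentiates to Mackenzie's double Lie algebroid, and that of a symplectic double groupoid to the expected Courant algebroid.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Mackenzie associated a double Lie algebroid to each double Lie groupoid by applying the Lie functor twice \cite{Mac}. A double Lie algebroid is encoded in a bigraded algebra with two differentials, its \textbf{Weil algebra} \cite{Vor,MP}. With the total degree and the sum of the differentials, this is the Chevalley--Eilenberg algebra of a Lie $2$-algebroid.

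There is a second way from a double Lie groupoid to a Lie $2$-algebroid. Mehta and Tang \cite{MT} showed that the Artin--Mazur codiagonal $\Wb$ \cite{AM} of its nerve is a local Lie $2$-groupoid, and this can be differentiated as a simplicial manifold \cite{Sev,LRWZ,CdH}. The two ways are expected to agree. This is the reason for regarding the codiagonal of a symplectic double groupoid as an integration of a Courant algebroid \cite{MT,AKR}. Jotz and Mu\ss m\"acher \cite{JM} state the expectation for three classes of double Lie groupoids and postpone its verification. Cabrera and del Hoyo list the following general problem in the outlook of \cite{CdH}.

\medskip
\emph{A bisimplicial manifold can be differentiated first vertically and then horizontally, or in the opposite order, or in one step after passing to its codiagonal. Show that the three total algebras are naturally isomorphic.}
\medskip

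Since an isomorphism is asked for, homotopy invariance does not suffice. For instance, the diagonal is weakly equivalent to the codiagonal, but its algebroid has in general a larger rank already in degree $1$.

In this paper we solve the problem for any number of simplicial directions, and without Kan conditions. We attach to an $n$-simplicial manifold $G$ an $\N^n$-graded algebra $\W(G)$ with $n$ differentials, together with a van Est map $\ve$ from the normalised cochains of $G$ onto $\W(G)$. We prove the following.
\begin{enumerate}
\item[(a)] The algebra $\W(G)$ is the result of differentiating $G$ one direction at a time, in any order, and it is the function algebra of a multigraded manifold (Proposition \ref{iteration} and Theorem \ref{free}).
\item[(b)] The codiagonal $\Wb G$ is smooth near the base of $G$, and there is a natural isomorphism of differential graded algebras
\[\Tot\W(G)\simeq\CE(\Wb G)\]
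that is compatible with the van Est maps (Theorem \ref{main}).
\item[(c)] Under submersivity and connectivity assumptions, $\ve$ induces isomorphisms in cohomology up to a given degree $k$ (Theorem \ref{vanEst}). For a double Lie groupoid, it suffices that the sides have $k$-connected source fibers and that the double source map has $(k-1)$-connected fibers.
\end{enumerate}

The geometric input resembles the way in which Heuer and Jotz Lean decompose multiple vector bundles \cite{HJ}. They view an $n$-fold vector bundle as a functor on a cube. Its total space submerses onto the pullback of the proper faces, with the ultracore as kernel. Splittings are then constructed from local frames, compatibly with all faces, and pasted with a partition of unity. We use their terminology for a nonlinear cube, formed by those faces of a multisimplex that contain its first vertex. The submersion onto the pullback gives the smoothness of the codiagonal, and the ultracores give the generators of $\W(G)$.

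\subsection{Outline of the paper}
Section \ref{prep} recalls the differentiation of simplicial manifolds. In Section \ref{sec_dec} we construct decompositions of $n$-simplicial manifolds and apply them to the codiagonal. Section \ref{sec_weil} defines the Weil algebra and the van Est map and proves (a). Sections \ref{sec_main} and \ref{sec_ve} prove (b) and (c). Section \ref{sec_double} treats double Lie groupoids and symplectic double groupoids.

\subsection{Relation with other work}
For $n=1$, Theorems \ref{dec}, \ref{free} and \ref{vanEst} are variants of the theorems of Cabrera and del Hoyo on frames, on differentiation and on the van Est map \cite{CdH}; see also \cite{Dor,LRWZ}. Our definition of $\W(G)$ is \v Severa's \cite{Sev}, with one odd line for each direction. The observation that the underlying graded algebra does not depend on the zeroth faces goes back to Pridham \cite{Pri}. The double complex in Section \ref{sec_ve} adapts the d\'ecalage argument of \cite{Cra,CdH}.

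Special cases of (b) are known. The differentiation of the classifying object of a simplicial Lie group is studied in \cite{Jur,Rog}, and integrations of exact Courant algebroids are differentiated in \cite{LBS}. Concerning (c), Angulo and Cueca \cite{AC} prove a van Est theorem for strict Lie $2$-groups. Mehta's van Est map for $Q$-groupoids \cite{Meh} corresponds to the second of the two steps needed for a double Lie groupoid. We are not aware of an earlier proof of (b) or (c) for general double Lie groupoids.

\subsection{Preparation: on the differentiation of simplicial manifolds}\label{prep}
Manifolds are Hausdorff, second countable and of constant finite dimension. Algebras are real and unital. Except for algebras of cochains, they are commutative in the graded sense, with signs given by the total degree. We write $[k]=\{0<\dots<k\}$.

Let $\Lambda_k$ be the exterior algebra on variables $\theta_0,\dots,\theta_k$ of degree $-1$, with the derivation $\partial=\sum_i\partial/\partial\theta_i$. An order-preserving map $\alpha$ acts by $\theta_i\mapsto\theta_{\alpha(i)}$. For a non-negatively graded differential algebra $(B,d)$, the cocycles of degree $0$ in $(B\otimes\Lambda_k,d+\partial)$ form a cosimplicial algebra $K(B)$. This is the Dold--Kan denormalisation of $B$ with its shuffle product.

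The \textbf{Chevalley--Eilenberg algebra} $\CE(X)$ of a simplicial manifold $X$ is the differential graded algebra with a universal morphism $C^\infty(X_\bullet)\to K(\CE(X))$. Cabrera and del Hoyo define $\CE(X)$ as a quotient of the algebra of normalised cochains, and prove that it has this universal property \cite[Section 5]{CdH}.

We use the following known case \cite{Sev,CdH}. Let $X$ be the nerve of a Lie groupoid, whose source map is the first vertex $d_1$, and let $A=\ker Td_1|_{X_0}$ be its Lie algebroid. Then $\CE(X)$ is naturally the usual complex $\Gamma(\wedge A^*)$, and a normalised cochain $f\in C^\infty(X_1)$ is sent to $df|_A$.

\section{Multisimplicial manifolds: pullbacks and decompositions}\label{sec_dec}
In this section we describe an $n$-simplicial manifold and its codiagonal in a neighbourhood of the base.

\subsection{The cube of pointed faces}
Let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. For $p\in\N^n$ set $|p|=\sum_r p_r$ and $[p]=([p_1],\dots,[p_n])$. A morphism $\alpha\colon[q]\to[p]$ is an $n$-tuple of order-preserving maps. It is \textbf{pointed} if $\alpha_r(0)=0$ for all $r$.

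An \textbf{$n$-simplicial manifold} $G$ is a contravariant functor $[p]\mapsto G_p$, $\alpha\mapsto\alpha^*$, with values in manifolds. Its \textbf{base} $M=G_0$ is embedded in each $G_p$ by the morphism $[p]\to[0]$. The pointed morphism $[0]\to[p]$ gives a retraction $\pi\colon G_p\to M$. An element is \textbf{degenerate} if it lies in the image of a degeneracy map in at least one direction.

Set $\pset=\{(r,i)\mid 1\leq r\leq n,\ 1\leq i\leq p_r\}$. For $I\subseteq\pset$, let $\deg I\in\N^n$ count the elements of $I$ in each direction. There is a unique pointed injection $\iota_I\colon[\deg I]\to[p]$ whose nonzero values are the elements of $I$. We call $g_I=\iota_I^*g$ the \textbf{pointed faces} of $g\in G_p$. Thus $I\mapsto G_{\deg I}$ is a functor on a $|p|$-cube category in the sense of \cite{HJ}.

\begin{mydef}
For $p\neq0$, the \textbf{pullback} $P_p$ is the set of families $(g_I)\in\prod_{I\subsetneq\pset}G_{\deg I}$ that are compatible with the pointed face maps. The \textbf{building bundle} $A_p\to M$ is
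\[A_p=\{v\in TG_p|_M\mid v_I=0\text{ for all }I\subsetneq\pset\}.\]
We also set $A_0=TM$.
\end{mydef}

The $A_p$ form the Moore complex of the $n$-simplicial vector bundle $TG|_M$, with differentials given by the zeroth faces. By the Dold--Kan theorem they are vector bundles, $A_p$ is complementary to the span of the degenerate vectors, and $TG_p|_M$ has the same rank as $\bigoplus_{I\subseteq\pset}A_{\deg I}$. Let $\kappa\colon TG_p|_M\to A_p$ be the projection along the degenerate vectors. Then
\begin{equation}\label{DK}
TG_p|_M\to\bigoplus_{I\subseteq\pset}A_{\deg I},\qquad v\mapsto(\kappa(v_I))_{I}
\end{equation}
is an isomorphism. Indeed, for $v\neq0$ choose $I$ minimal with $v_I\neq0$. Then $v_I\in A_{\deg I}$, so $\kappa(v_I)=v_I\neq0$.

\subsection{Existence of decompositions}
\begin{mydef}
A \textbf{decomposition} of $G$ is a family of smooth maps $\xi_p\colon G_p\to A_p$ over $\pi$, for $p\neq0$, such that
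\begin{enumerate}
\item[(i)] $\xi_p$ vanishes on the degenerate elements, and
\item[(ii)] for $m\in M$, the derivative at $m$ of $\xi_p\colon\pi^{-1}(m)\to A_p|_m$ restricts to the identity on $A_p|_m$.
\end{enumerate}
\end{mydef}

\begin{thm}\label{dec}
Let $G$ be an $n$-simplicial manifold.
\begin{enumerate}
\item[(a)] $G$ has a decomposition $\xi$.
\item[(b)] For each decomposition, the map
\[\mathcal S_p\colon G_p\to\prod^M_{\emptyset\neq I\subseteq\pset}A_{\deg I},\qquad g\mapsto(\xi(g_I))_I,\]
restricts to a diffeomorphism from a neighbourhood of $M$ onto a neighbourhood of the zero section.
\item[(c)] Near $M$, the set $P_p$ is an embedded submanifold of $\prod_{I\subsetneq\pset}G_{\deg I}$, and $G_p\to P_p$ is a submersion. For $m\in M$, the space $T_mP_p$ consists of all compatible families of tangent vectors at $m$.
\end{enumerate}
\end{thm}
The target of $\mathcal S_p$ is a fibered product over $M$. It is the total space of a decomposed $|p|$-fold vector bundle with ultracore $A_p$.

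\begin{proof}
Take a frame $(a_i)$ of $A_p$ over a small open set $U\subseteq M$, and functions $f^i$ on $\pi^{-1}(U)$ with $df^i(a_j)=\delta^i_j$. The map $\sum_i f^ia_i$ satisfies (ii) over $U$. A partition of unity on $M$ yields a map $\xi\colon G_p\to A_p$ over $\pi$ that satisfies (ii) everywhere.

Fix a direction $r$, with faces $d_j$ and degeneracies $s_j$. For $j=1,\dots,p_r$ in this order, replace $\xi$ by $\xi-\xi\circ s_{j-1}d_j$. This is defined because $s_{j-1}d_j$ preserves $\pi$, and it keeps (ii) because $Td_j$ vanishes on $A_p$. The new map vanishes on the image of $s_{j-1}$. It still vanishes on the image of $s_i$ for $i<j-1$, since $s_{j-1}d_js_i=s_is_{j-2}d_{j-1}$. The structure maps of different directions commute, so we can treat the directions one after the other. This proves (a).

The map $\mathcal S_p$ is the identity on $M$. By (i) and (ii), its derivative along $M$ is \eqref{DK}. The inverse function theorem gives (b).

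The maps $\mathcal S$ turn the pointed face maps into projections onto factors. Near $M$, they therefore identify $P_p$ with the product of the $A_{\deg I}$ over $\emptyset\neq I\subsetneq\pset$, and $G_p\to P_p$ with the projection that forgets $A_p$. In this model (c) is clear.
\end{proof}

\subsection{The codiagonal}
Write $[p]^*=[p_1]*\dots*[p_n]\simeq[|p|+n-1]$ for the ordinal sum. The \textbf{total d\'ecalage} of a simplicial object $X$ is the $n$-simplicial object $(\Dec X)_p=X_{[p]^*}$. For sets and for vector spaces, $\Dec$ has a right adjoint, the \textbf{codiagonal}
\[(\Wb G)_k=\Hom(\Dec\Delta^k,G);\]
see \cite{Ste} for $n=2$. We write $c\colon(\Wb G)_{[p]^*}\to G_p$ for the counit.

The nondegenerate elements of $\Dec\Delta^k$ are the tuples $S=(S_1,\dots,S_n)$ of nonempty subsets of $[k]$ with $\max S_r\leq\min S_{r+1}$. We call them \textbf{cells}, and set $\dim S=(\#S_r-1)_r$. Hence $(\Wb G)_k$ is the set of families $(g_S)\in\prod_SG_{\dim S}$ that are compatible with all face maps. Let $\sigma_p\colon[p]^*\to[|p|]$ send $i\in[p_r]$ to $p_1+\dots+p_{r-1}+i$. The components at the maximal cells are the maps
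\[\pr_p=c\circ\sigma_p^*\colon(\Wb G)_{|p|}\to G_p.\]

\begin{prop}\label{smooth}
Near $M$, the set $(\Wb G)_k$ is an embedded submanifold of $\prod_SG_{\dim S}$, and $T_m\Wb G=\Wb(T_mG)$ for all $m\in M$.
\end{prop}
\begin{proof}
Set $\max S_0=0$, and call a cell $T$ a \emph{chain} if $\min T_r=\max T_{r-1}$ for all $r$. Each cell $S$ determines a chain $\widehat S$ by $\widehat S_r=S_r\cup\{\max S_{r-1}\}$. The cells $S$ with $\widehat S=T$ are the faces of $T$ that contain all non-minimal elements of each $T_r$. The other faces of $T$ are exactly those contained in a proper pointed face.

Order the chains totally, refining the lexicographic order of the pairs
\[\Bigl(\sum_r\max T_r,\ \sum_r\#T_r\Bigr).\]
If $S'$ is a face of $S$, then either the sum of the maxima is smaller for $S'$, or $\widehat{S'}$ is a face of $\widehat S$. In both cases $\widehat{S'}\leq\widehat S$. So the cells with $\widehat S\leq T$ form a subcomplex, and so do those with $\widehat S<T$. Let $X_{\leq T}$ and $X_{<T}$ be the sets of compatible families on these subcomplexes.

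The first chain is $(\{0\},\dots,\{0\})$, and it gives $X_{\leq T}=M$. For any other chain $T$, of dimension $p$, the description of its faces shows that
\[X_{\leq T}=X_{<T}\times_{P_p}G_p.\]
By Theorem \ref{dec}(c), this is near $M$ a fibered product along a submersion. The same recursion holds for $T_mG$, and both claims follow by induction over $T$.
\end{proof}

Thus $\Wb G$ is a simplicial object in germs of manifolds along $M$. Theorem \ref{dec} and the next section apply verbatim to such objects, with germs of functions along $M$ in place of functions.

\section{Weil algebras: definition and properties}\label{sec_weil}
In this section we differentiate in all directions at once, and we use decompositions to find free generators of the result.

\subsection{The Weil algebra}
An \textbf{$n$-fold differential algebra} is an $\N^n$-graded algebra $B$ with derivations $d_r$ of degree $e_r$ such that $d_rd_s+d_sd_r=0$ for all $r,s$. Its total algebra $\Tot B$ has the differential $\sum_r d_r$.

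Let $\Lambda_p$ be the exterior algebra on variables $\theta^r_i$ of degree $-e_r$, for $1\leq r\leq n$ and $0\leq i\leq p_r$. These algebras form an $n$-cosimplicial algebra, whose structure maps commute with the derivations $\partial_r=\sum_i\partial/\partial\theta^r_i$. With the total degree and $\partial=\sum_r\partial_r$, the algebra $\Lambda_p$ is the algebra $\Lambda_{[p]^*}$ of Section \ref{prep}. Set
\[K(B)^p=\{x\in(B\otimes\Lambda_p)^0\mid(d_r+\partial_r)x=0\text{ for all }r\}.\]

\begin{mydef}
Let $\C$ be an $n$-cosimplicial algebra. Its \textbf{Weil algebra} $\W(\C)$ is the $\N^n$-graded algebra with a generator $\langle f,\mu\rangle$ of degree $-\deg\mu$ for each $f\in\C^p$ and each basis monomial $\mu\in\Lambda_p$. The relations state that
\[u\colon\C^p\to\W(\C)\otimes\Lambda_p,\qquad u(f)=\sum_\mu\langle f,\mu\rangle\mu,\]
is a morphism of $n$-cosimplicial algebras. The derivations $d_r$ are defined by
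\[(d_r+\partial_r)u(f)=0.\]
For an $n$-simplicial manifold we write $\W(G)=\W(C^\infty(G))$.
\end{mydef}
The relations are the coefficients of expressions such as $u(fg)-u(f)u(g)$. They are homogeneous, and their span is preserved by $d_r$ because these expressions are annihilated by $d_r+\partial_r$. Further, $d_rd_su(f)=-\partial_s\partial_ru(f)$. Hence $\W(\C)$ is an $n$-fold differential algebra.

Let $\Lambda_p^\sharp=\Lambda_p/(\theta^1_0,\dots,\theta^n_0)$, and write $x\mapsto x^\sharp$ for the quotient map. The pointed morphisms act on these quotients. A basis of $\Lambda_p^\sharp$ is given by the monomials $\theta_I$, $I\subseteq\pset$, whose factors we write in \emph{decreasing} lexicographic order.

\begin{prop}\label{universal}
Composition with $u$ gives the following natural bijections.
\begin{enumerate}
\item[(a)] For an $\N^n$-graded algebra $B$, the morphisms of graded algebras $\varphi\colon\W(\C)\to B$ correspond to the morphisms of $n$-cosimplicial algebras $\C\to(B\otimes\Lambda)^0$. If $B$ has a derivation $d_r$ of degree $e_r$, then $\varphi$ commutes with $d_r$ if and only if $(d_r+\partial_r)\varphi u=0$.
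\item[(b)] The same holds for $\Tot\W(\C)$ and $\N$-graded algebras $B$, with the total degree and the total differentials.
\item[(c)] The morphisms $\varphi$ in (a) also correspond, via $\varphi\mapsto\varphi u^\sharp$, to the families of algebra morphisms $\C^p\to(B\otimes\Lambda_p^\sharp)^0$ that commute with the pointed morphisms.
\end{enumerate}
\end{prop}
\begin{proof}
The bijections in (a) and (b) restate the presentation of $\W(\C)$. We have
\[(d_r+\partial_r)\varphi u(f)=(d_r\varphi-\varphi d_r)u(f),\]
and the coefficients of the $u(f)$ generate $\W(\C)$. This gives the claim on $d_r$, and likewise the one on the total differentials.

For (c), let $[p]_+$ be obtained by adjoining a new least element to each $[p_r]$. This functor is left adjoint to the inclusion of the category of pointed morphisms, and $\Lambda^\sharp_{[p]_+}=\Lambda_p$. A family as in (c) gives the morphisms $\C^p\to\C^{[p]_+}\to(B\otimes\Lambda_p)^0$, which commute with all structure maps. By the triangle identities, this construction is inverse to composition with $\sharp$.
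\end{proof}

By (a), $\W$ is left adjoint to $K$, and so $\W=\CE$ for $n=1$. By (c), the graded algebra $\W(\C)$ is functorial even for families of algebra morphisms that commute only with the pointed morphisms.

The construction can also be applied in a single direction $r$ to a cosimplicial algebra that already has gradings and differentials $d_s$ in other directions. Then $u^{(r)}(f)$ is required to have the degree of $f$, and $d_s$ is defined on the result by $d_su^{(r)}(f)=u^{(r)}(d_sf)$. We denote this functor by $\W^{(r)}$. It is the differentiation of \cite{CdH} for graded algebras, and it has the universal property (a). Its right adjoint $K^{(r)}$ is defined like $K$, using only the variables $\theta^r_i$, the $r$-th degree and $d_r$. Remaining cosimplicial directions are treated levelwise.

\begin{prop}\label{iteration}
For each ordering $r_1,\dots,r_n$ of the directions, there is a natural isomorphism of $n$-fold differential algebras $\W(\C)\simeq\W^{(r_n)}\cdots\W^{(r_1)}(\C)$ that identifies $u$ with $u^{(r_n)}\cdots u^{(r_1)}$.
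\end{prop}
\begin{proof}
The algebra $\Lambda_p$ is the tensor product of the exterior algebras of the $n$ directions. Hence $K=K^{(r_1)}\cdots K^{(r_n)}$, and the left adjoints agree.
\end{proof}

\subsection{The van Est map}
An element of $\C^p$ is \textbf{normalised} if all codegeneracies annihilate it. For $\C=C^\infty(G)$, this means that it vanishes on the degenerate elements. Let $\delta_r$ be the alternating sum of the cofaces in direction $r$, and let $\cup$ be the cup product, formed with the front and back faces in all directions. The normalised elements form a differential graded algebra $N\C$ with
\[\delta f=\sum_r(-1)^{p_1+\dots+p_{r-1}}\delta_rf,\qquad f\cdot g=(-1)^{\sum_{r>s}p_rq_s}f\cup g\]
for $f\in\C^p$ and $g\in\C^q$. The \textbf{differentiable cohomology} $H(G)$ is the cohomology of $NC^\infty(G)$.

Each codegeneracy sets one of the differences $\theta^r_i-\theta^r_{i-1}$ to zero and renames the others. So the normalised elements of $(B\otimes\Lambda^\sharp_p)^0$ are the $b\,\theta_\pset$ with $b\in B^p$.

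\begin{mydef}
The \textbf{van Est map} $\ve\colon N\C\to\W(\C)$ is given by $u(f)^\sharp=\ve(f)\,\theta_\pset$ for normalised $f\in\C^p$.
\end{mydef}

\begin{lemma}\label{NK}
Let $B$ be an $n$-fold differential algebra. The normalised elements of $K(B)^p$ are the
\begin{equation}\label{tilde}
\widetilde b=\Bigl(\prod_r(1-\theta^r_0d_r)\,b\Bigr)\prod_{(r,i)\in\pset}(\theta^r_i-\theta^r_0),\qquad b\in B^p,
\end{equation}
with the last product in decreasing order. The map $\widetilde b\mapsto b$ is an isomorphism of differential graded algebras $NK(B)\to\Tot B$. In particular, $\ve\colon N\C\to\Tot\W(\C)$ is a morphism of differential graded algebras.
\end{lemma}
\begin{proof}
The automorphism $\prod_r(1-\theta^r_0d_r)$ of $B\otimes\Lambda_p$ conjugates each $\partial_r$ into $d_r+\partial_r$. The joint kernel of the $\partial_r$ is generated over $B$ by the $\theta^r_i-\theta^r_0$. Hence $\sharp\colon K(B)^p\to(B\otimes\Lambda_p^\sharp)^0$ is bijective. It commutes with the codegeneracies, which gives \eqref{tilde}.

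In $(\delta_r\widetilde b)^\sharp$, only the zeroth coface contributes to the top monomial $\theta_J$, where $J=\underline{p+e_r}$. Its contribution is
\[-\theta^r_1\,(d_rb)\,\theta_{J\setminus\{(r,1)\}}=(-1)^{p_1+\dots+p_{r-1}}(d_rb)\,\theta_J.\]
So the differentials correspond.

Take $b'\in B^q$ and set $J=\underline{p+q}$. In $(\widetilde b\cup\widetilde{b'})^\sharp$, the first factor $b\,\theta_\pset$ annihilates each $\theta^r_{p_r}$, so these variables can be dropped from the second factor. What remains is
\[b\,\theta_\pset\,b'\,\theta_{J\setminus\pset}=bb'\,\theta_{J\setminus\pset}\,\theta_\pset=(-1)^{\sum_{r>s}p_rq_s}\,bb'\,\theta_J.\qedhere\]
\end{proof}

\subsection{Decompositions and generators}
\begin{thm}\label{free}
A decomposition $\xi$ of an $n$-simplicial manifold $G$ defines an isomorphism of $\N^n$-graded algebras
\[\Sym_{C^\infty(M)}\Bigl(\bigoplus_{p\neq0}\Gamma(A_p^*)\Bigr)\to\W(G),\qquad\Gamma(A_p^*)\ni a\mapsto\ve\langle a,\xi_p\rangle.\]
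In particular $\ve$ is surjective. For $p\neq0$ and normalised $f\in C^\infty(G_p)$, we have
\begin{equation}\label{linear}
\ve(f)\equiv df|_{A_p}
\end{equation}
modulo products of elements of nonzero degree.
\end{thm}
\begin{proof}
For $\emptyset\neq I\subseteq\pset$ and $a\in\Gamma(A^*_{\deg I})$, define $a_I\in C^\infty(G_p)$ by $a_I(g)=\langle a,\xi(g_I)\rangle$. Let $\mathcal I$ be the vanishing ideal of $M$ in $G_p$. By Theorem \ref{dec}(b) and Taylor's theorem, $C^\infty(G_p)/\mathcal I^{l+1}$ is the algebra of polynomials over $C^\infty(M)$ in the fiberwise linear functions $a_I$, truncated above order $l$.

Let $\varphi_p\colon C^\infty(G_p)\to(B\otimes\Lambda_p^\sharp)^0$ be a family as in Proposition \ref{universal}(c). Naturality for $[0]\to[p]$ shows that $\varphi_p$ is linear over $\varphi_0\colon C^\infty(M)\to B^0$. Naturality for $[p]\to[0]$ shows that $\varphi_p$ maps $\mathcal I$ into the ideal generated by the $\theta^r_i$. So it annihilates $\mathcal I^{|p|+1}$. Since $a_\pset$ is normalised, $\varphi_p(a_\pset)=\lambda_p(a)\theta_\pset$ for a $\varphi_0$-linear map $\lambda_p\colon\Gamma(A_p^*)\to B^p$. Naturality for $\iota_I$ now gives
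\begin{equation}\label{gens}
\varphi_p(a_I)=\lambda_{\deg I}(a)\,\theta_I.
\end{equation}
Hence the family is determined by $\varphi_0$ and the $\lambda_p$.

Conversely, for any $\varphi_0$ and any $\varphi_0$-linear maps $\lambda_p$, formula \eqref{gens} defines algebra morphisms $\varphi_p$. Let $\beta\colon[p]\to[p']$ be pointed. Its action on functions is $C^\infty(M)$-linear and preserves the vanishing ideals of $M$. If $\beta\iota_I$ is injective, then $\beta$ sends $a_I$ to $a_{\beta(I)}$ and $\theta_I$ to $\theta_{\beta(I)}$. Otherwise it sends $\theta_I$ to zero, and also $a_I$, because $\xi$ vanishes on degenerate elements. So the $\varphi_p$ commute with $\beta$.

The two algebras in the statement therefore represent the same functor, and the given map is an isomorphism. In the Taylor expansion of $f$, the only linear term that contributes to the coefficient of $\theta_\pset$ is $a_\pset$ with $a=df|_{A_p}$. This proves \eqref{linear}.
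\end{proof}

Thus $\W(G)$ is the function algebra of an $\N^n$-graded manifold over $M$, and it depends only on the germ of $G$ along $M$. By \eqref{linear}, its indecomposables are naturally the $\Gamma(A_p^*)$. On them, $d_r$ is up to sign the transpose of the $r$-th Moore differential.

\section{Differentiation of the codiagonal}\label{sec_main}
In this section we prove our main theorem. Together with Proposition \ref{iteration}, its case $n=2$ solves the problem stated in the introduction.

\begin{thm}\label{main}
Let $G$ be an $n$-simplicial manifold. There is a unique isomorphism of differential graded algebras
\[\Phi\colon\Tot\W(G)\to\CE(\Wb G)\]
such that
\begin{equation}\label{formula}
\Phi(\ve f)=\ve(\pr_p^*f)
\end{equation}
for all $p$ and all normalised $f\in C^\infty(G_p)$. It is natural in $G$, and it is the identity on $C^\infty(M)$.
\end{thm}
\begin{proof}
Uniqueness and naturality follow from \eqref{formula} and the surjectivity of $\ve$. Set $X=\Wb G$. The compositions
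\[C^\infty(G_p)\xrightarrow{\ c^*\ }C^\infty(X_{[p]^*})\xrightarrow{\ u\ }\CE(X)\otimes\Lambda_{[p]^*}=\CE(X)\otimes\Lambda_p\]
form a morphism of $n$-cosimplicial algebras, with values in the cocycles of total degree $0$. By Proposition \ref{universal}(b), there is a unique morphism of differential graded algebras $\Phi$ with
\begin{equation}\label{defPhi}
\Phi\circ u=u\circ c^*.
\end{equation}

We first check \eqref{formula}. Let $k=|p|$. Since $\pr_p=c\circ\sigma_p^*$, the element $u(\pr_p^*f)$ is obtained from $\Phi u(f)$ by the substitution $\theta^r_i\mapsto\theta_{p_1+\dots+p_{r-1}+i}$. Now $u(f)$ has the form \eqref{tilde} with $b=\ve f$. After the substitution and modulo $\theta_0$, the last product in \eqref{tilde} becomes $\theta_k\cdots\theta_1$, which annihilates all variables. Hence
\[u(\pr_p^*f)^\sharp=\Phi(\ve f)\,\theta_k\cdots\theta_1.\]
The function $\pr_p^*f$ is normalised, because any two consecutive elements of $[k]$ lie in the image under $\sigma_p$ of one of the $[p_r]$. This proves \eqref{formula}. The case $p=0$ shows that $\Phi$ is the identity on $C^\infty(M)$.

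By Proposition \ref{smooth} and Theorem \ref{free}, both algebras are free over $C^\infty(M)$, on vector bundles of finite rank in each positive degree. It therefore suffices to show that $\Phi$ is bijective on the indecomposables of each degree $l\geq1$, at each point $m\in M$. Let $B=\R\oplus\R\eta$, with $\eta$ of degree $l$ and $\eta^2=0$. For either algebra, the dual of this space of indecomposables is the space of morphisms of graded algebras to $B$ that extend the evaluation at $m$.

Let $U_k$ be the dual of the part of degree $-l$ of $\Lambda_k$. Then $U$ is a simplicial vector space, and $(B\otimes\Lambda_k)^0=\R\oplus U_k^*$ is a square-zero extension of $\R$. An algebra morphism $C^\infty(X_k)\to\R\oplus U_k^*$ over the evaluation at $m$ is the same as a linear map $U_k\to T_mX_k$. By Proposition \ref{universal}(b), the two dual spaces are thus
\[\Hom(U,T_mX)\qquad\text{and}\qquad\Hom(\Dec U,T_mG).\]
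By \eqref{defPhi}, the transpose of $\Phi$ sends $h$ to $T_mc\circ\Dec h$. Proposition \ref{smooth} gives $T_mX=\Wb(T_mG)$, with counit $T_mc$. So the transpose of $\Phi$ is the adjunction bijection between $\Dec$ and $\Wb$.
\end{proof}

\begin{rmk}\label{forms}
The theorem extends to differential forms. Let $\mathcal M$ be the graded manifold with function algebra $\W(G)$. The map $u$ is the pullback of functions along a morphism of graded manifolds. Pulling back forms and discarding the $d\theta^r_i$ extends it to $\Omega(G_p)\to\Omega(\mathcal M)\otimes\Lambda_p$, with image annihilated by each $\mathcal L_{d_r}+\partial_r$. This defines $\ve(\omega)\in\Omega(\mathcal M)$ for normalised forms $\omega$. The map $\ve$ commutes with the de Rham differentials, and it turns $\delta_r$ into $\pm\mathcal L_{d_r}$ by the computation in Lemma \ref{NK}. Equation \eqref{defPhi} holds for forms, and hence so does \eqref{formula}.
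\end{rmk}

\section{The van Est theorem}\label{sec_ve}
In this section we compare the cohomology of $G$ with that of its Weil algebra.

We call $G$ \textbf{submersive} if, for each simplicial manifold $X$ obtained by fixing all indices of $G$ but one, the projection $TX\to X$ is a Kan fibration of simplicial sets. This holds if each $X$ is a Lie $\infty$-groupoid, since then the horn maps are submersions and the horn spaces are iterated fibered products along submersions. In particular, it holds for the nerves of $n$-fold Lie groupoids. All face maps of a submersive $G$ are surjective submersions.

A manifold is \textbf{$k$-acyclic} if it is connected and its de Rham cohomology vanishes in the degrees $1,\dots,k$.

\begin{thm}\label{vanEst}
Let $G$ be a submersive $n$-simplicial manifold and $k\geq0$. Assume that for each $r$, and for each $p$ with $p_1=\dots=p_{r-1}=0$ and $|p|\leq k$, the last face map $G_{p+e_r}\to G_p$ has $(k-|p|)$-acyclic fibers. Then
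\[\ve\colon H^i(G)\to H^i(\Tot\W(G))\simeq H^i(\CE(\Wb G))\]
is bijective for $i\leq k$ and injective for $i=k+1$.
\end{thm}

We call a cochain map with this last property \textbf{$k$-connected}. Equivalently, its cone has no cohomology in degrees $\leq k$. The proof rests on three lemmas. The first one is known: it is \cite[Theorem 2]{Cra} for the zero algebroid and for the tangent algebroid, see also \cite{Buc}.

\begin{lemma}\label{fiberwise}
Let $Y\to Z$ be a surjective submersion with $k$-acyclic fibers. Then the complex $\Omega(Y/Z)$ of forms along the fibers has cohomology $C^\infty(Z)$ in degree $0$ and no cohomology in the degrees $1,\dots,k$. If $Z$ is $k$-acyclic, then so is $Y$.
\end{lemma}

We now single out the last direction and write indices as $(q,l)$ with $q\in\N^{n-1}$. For $j\geq0$ set
\[Z^j_q=G_{(q,j)},\qquad Y^j_{(q,l)}=G_{(q,j+1+l)},\]
where $[j+1+l]=[j]*[l]$. Then $Z^j$ is an $(n-1)$-simplicial manifold and $Y^j$ is an $n$-simplicial manifold. The inclusions $[j]\subseteq[j]*[l]$ define a morphism $Y^j\to Z^j$, where $Z^j$ is regarded as constant in the last direction. We obtain a morphism
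\[\alpha\colon L^j:=\W(Z^j)\to E^j:=\W(Y^j)\]
with $d_n\alpha=0$. For $n=1$, read $L^j=C^\infty(G_j)$.

\begin{lemma}\label{poincare}
If $G$ is submersive, then $\alpha$ extends to a quasi-isomorphism
\[\Omega(Y^j_0/Z^j_0)\otimes_{C^\infty(Z^j_0)}L^j\to(E^j,d_n),\]
where the source carries the fiberwise de Rham differential.
\end{lemma}
\begin{proof}
We omit the index $j$ from $Y$ and $Z$. First we show that for each $q$ the sequence
\begin{equation}\label{exact}
\dots\to A_{(q,1)}(Y)\to A_{(q,0)}(Y)\to A_q(Z)\to0
\end{equation}
is exact at each $y\in Y_0$. The Moore functor in the first $n-1$ directions is exact. So it suffices to prove exactness of the augmented Moore complex of $T_yY_{(q,\bullet)}$ for each $q$. Let $X=G_{(q,\bullet)}$. Surjectivity holds because the face maps are submersions. Let $v\in T_yY_{(q,l)}$ be annihilated by all faces in the last direction, or by the augmentation if $l=0$. Then $(v,0,\dots,0)$ defines a map $\Delta^j*\partial\Delta^{l+1}\to TX$, which lies over the degenerate image of $y$ in $X_{j+l+2}$. The inclusion $\Delta^j*\partial\Delta^{l+1}\subseteq\Delta^j*\Delta^{l+1}$ is anodyne, since both sides are contractible. A lift is a vector $w\in T_yY_{(q,l+1)}$ with faces $(v,0,\dots,0)$. Hence \eqref{exact} is exact.

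By Theorem \ref{free}, the part of $\W(Y)$ in the degrees $(0,\bullet)$ is $\CE(Y_{(0,\bullet)})$. Taking vertices maps $Y_{(0,\bullet)}$ to the nerve of the groupoid $Y_0\times_{Z_0}Y_0\rightrightarrows Y_0$, whose Chevalley--Eilenberg algebra is $\Omega(Y_0/Z_0)$. The induced morphism $\Omega(Y_0/Z_0)\to\W(Y)$ and $\alpha$ define the map in the statement.

Both sides are free over $C^\infty(Y_0)$. Filter them by the powers of the ideal of elements of nonzero degree. These filtrations are finite in each degree. The associated graded complexes are the symmetric algebras on the complexes of indecomposables, with $C^\infty(Y_0)$-linear differentials. On indecomposables, our map is the transpose of the maps
\[A_{(q,\bullet)}(Y)\to A_q(Z)\quad(q\neq0),\qquad A_{(0,\bullet\geq1)}(Y)\to\ker(TY_0\to TZ_0).\]
By \eqref{exact}, their cones are pointwise exact complexes of vector bundles, and so they are contractible. Our map is thus a $C^\infty(Y_0)$-linear homotopy equivalence on the indecomposables. It is then also one on their symmetric powers, and the claim follows.
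\end{proof}

The algebras $L^j$ form a cosimplicial object $L$, and $\W^{(n)}(L)=\W(G)$ by Proposition \ref{iteration}.

\begin{lemma}\label{onestep}
Let $G$ be submersive and $k\in\mathbb Z$. Assume that the last face map $G_{(0,j+1)}\to G_{(0,j)}$ has $(k-j)$-acyclic fibers for $0\leq j\leq k$. Then
\[u^{(n)}\colon L\to K^{(n)}(\W(G))\]
is, in each degree $q\in\N^{n-1}$, a $k$-connected map for the cosimplicial differentials.
\end{lemma}
\begin{proof}
Set $B=\W(G)$. The definitions of $Y^j$ and $E^j$ extend to $j=-1$, with $Y^{-1}=G$ and $E^{-1}=B$, and they make $E$ an augmented cosimplicial object. Let $F^j$ be the part of $B\otimes\Lambda_j$ of non-negative degree in direction $n$, where $\Lambda_j$ is generated by $\theta^n_0,\dots,\theta^n_j$. We equip it with the differential $d_n+\partial_n$ in that direction. Then $F$ is augmented cosimplicial as well, with $F^{-1}=B$. Since $K^{(n)}(B)^{[j]*[l]}=K^{(n)}(F^j)^l$, the maps $u^{(n)}\colon L^{[j]*[l]}\to K^{(n)}(F^j)^l$ are adjoint to morphisms
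\[\gamma\colon E^j=\W^{(n)}(L^{[j]*[\bullet]})\to F^j.\]
These are natural in $[j]$. They satisfy $\gamma=\id$ for $j=-1$, and $\gamma\alpha=u^{(n)}$ for $j\geq0$.

Fix $q$, and regard $E$ and $F$ as first quadrant double complexes in $j$ and in the degree $l$ of direction $n$. Consider the map $[j]*[l]\to[j-1]*[l]$ that sends the last element of $[j]$ to the first element of $[l]$ and fixes the others. It commutes with the pointed morphisms in $[l]$. By Proposition \ref{universal}(c), it induces a morphism of graded algebras $h\colon E^j\to E^{j-1}$. This is an extra codegeneracy: it is a left inverse of the last coface, and it commutes with the other cofaces. So the augmented complexes
\[0\to B^{(q,l)}\to E^{0,l}\to E^{1,l}\to\cdots\]
are exact. The same holds for $F$, with the extra codegeneracy $\theta^n_j\mapsto0$. Hence $B\to\Tot E$ and $B\to\Tot F$ are quasi-isomorphisms, and so is $\gamma\colon\Tot E\to\Tot F$.

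For $j\geq0$, the complex $B\otimes\Lambda_j$ is acyclic because $(d_n+\partial_n)\theta^n_0=1$. So $F^j$ is a resolution of $K^{(n)}(B)^j$, and the inclusion $K^{(n)}(B)\to\Tot F$ is a quasi-isomorphism. Since $\gamma\alpha=u^{(n)}$, it remains to show that $\alpha\colon L\to\Tot E$ is $k$-connected.

The part of degree $q$ of $L^j$ is a projective $C^\infty(Z^j_0)$-module. By Lemmas \ref{fiberwise} and \ref{poincare}, the complex
\[0\to L^j\to E^{j,0}\to E^{j,1}\to\cdots\]
is therefore exact at $L^j$ for all $j$, and at $E^{j,l}$ for $j+l\leq k$. So the cone of $\alpha$ has no cohomology in degrees $\leq k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{vanEst}]
By Proposition \ref{iteration}, $u$ is a composition $\C_0\to\C_1\to\dots\to\C_n$ of morphisms of $n$-cosimplicial algebras, where
\[\C_r=K^{(1)}\cdots K^{(r)}\W^{(r)}\cdots\W^{(1)}C^\infty(G).\]
By Lemma \ref{NK}, it suffices to show that each $N\C_{r-1}\to N\C_r$ is $k$-connected.

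Fix $p'=(p_{r+1},\dots,p_n)$ and normalise in the first $r-1$ directions. By Lemma \ref{NK}, the map $\C_{r-1}\to\C_r$ becomes the map $u^{(r)}$ of Lemma \ref{onestep} for the $r$-simplicial manifold $G_{(\bullet,\dots,\bullet,p')}$. Our assumption is the hypothesis of that lemma, with $k-|p'|$ in place of $k$. So the cone has no $\delta_r$-cohomology in the degrees $\leq k-|p'|$ of direction $r$. This remains true after normalisation in the remaining directions. Hence the $\delta_r$-cohomology of the cone of $N\C_{r-1}\to N\C_r$ vanishes in total degrees $\leq k$. Filtering by the sum of the other degrees gives the same for its total cohomology.
\end{proof}

\section{Example: double Lie groupoids}\label{sec_double}
In this section we compare our constructions with the classical ones for $n=2$. Let $D$ be a double Lie groupoid with sides $H\rightrightarrows M$ and $V\rightrightarrows M$. As in \cite{MT}, the double source map $D\to H\times_MV$ is required to be a submersion, and $D$ is called \textbf{full} if this map is surjective. The nerve of $D$ is a bisimplicial manifold $G$ with $G_{(1,0)}=H$, $G_{(0,1)}=V$ and $G_{(1,1)}=D$. Its codiagonal $\Wb D$ is a local Lie $2$-groupoid, and a Lie $2$-groupoid if $D$ is full \cite{MT}.

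The building bundles $A_{(1,0)}=AH$ and $A_{(0,1)}=AV$ are the Lie algebroids of the sides, and $A_{(1,1)}$ is the core. If $p_1\geq2$ or $p_2\geq2$, then $A_p=0$, because horns of dimension at least $2$ in a groupoid have unique fillers.

\subsection{The double Lie algebroid}
We recall Mackenzie's construction \cite{Mac}, which does not use fullness. Let $\Omega_k$ be the Lie algebroid of $G_{(k,1)}\rightrightarrows G_{(k,0)}$. Then $\Omega_\bullet$ is the nerve of a VB-groupoid $\Omega_1\rightrightarrows AV$ over $H$. Its Lie algebroid $\D\to AV$ is a double vector bundle $\D\subseteq TTD$ with sides $AH$ and $AV$ and with core $A_{(1,1)}$. Exchanging the two directions gives a Lie algebroid $\D'\to AH$, and the canonical flip of $TTD$ identifies $\D'$ with $\D$. The \textbf{double Lie algebroid} of $D$ is $\D$ with these two structures.

Its Weil algebra $W(\D)$ is described in \cite{MP} as follows. It is generated over $C^\infty(M)$ by $\Gamma(A^*H)$, by $\Gamma(A^*V)$ and by the double linear functions on $\D$, in the degrees $(1,0)$, $(0,1)$ and $(1,1)$. The only relation identifies the product $ab$ of $a\in\Gamma(A^*H)$ and $b\in\Gamma(A^*V)$ with their product as functions on $\D$. Let $C_w$ be the complex of cochains of $\D\to AV$ that are homogeneous of weight $w$ for the scalar multiplication of $\D\to AH$. Then $W^{\bullet,0}=C_0$, and $W^{\bullet,1}=C_1$ as left $C_0$-modules. The derivation $d_1$ extends the differentials of these complexes. The derivation $d_2$ is defined symmetrically. Since $ba=-ab$, the identification of $W^{1,1}$ with linear $1$-cochains then carries a minus sign.

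\begin{thm}\label{double}
There is a natural isomorphism $\W(G)\simeq W(\D)$ of $2$-fold differential algebras. Consequently
\[\CE(\Wb D)\simeq\Tot W(\D).\]
\end{thm}
\begin{proof}
The algebra $L=\W^{(2)}C^\infty(G)$ has the levels $\Gamma(\wedge\Omega_k^*)$. Its parts of degrees $0$ and $1$ are the fiberwise constant and the fiberwise linear functions on $\Omega_k$. Let $B=C_0\oplus C_1$ be the quotient of $W(\D)$ by $W^{\bullet,\geq2}$.

The universal morphism $u$ of the simplicial manifold $\Omega_\bullet$ is natural, so it commutes with the scalar multiplication. It therefore sends constant and linear functions to elements with coefficients in $C_0$ and $C_1$, respectively. We obtain a morphism of cosimplicial graded algebras $L\to K^{(1)}(B)$ that vanishes in degrees $\geq2$. Here we write the variables $\theta^1_i$ on the left, so that only the left module structure of $C_1$ enters, and its parity plays no role. The universal property yields a morphism $\psi\colon\W(G)=\W^{(1)}(L)\to B$ that commutes with $d_1$.

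The map $\psi$ is the identity on $\Gamma(A^*H)$ and on $\Gamma(A^*V)$. For a normalised $f\in C^\infty(D)$, regard $df$ as a function on $TD$, and let $T^2f$ be its differential, regarded as a function on $TTD$. Then $\psi u(f)^\sharp=-\theta^1_1\,(T^2f|_\D)\,\theta^2_1$, that is,
\[\psi(\ve f)=T^2f|_\D.\]
On the core, this function restricts to $df|_{A_{(1,1)}}$. By the existence of decompositions of double vector bundles \cite{HJ}, the double linear functions form an extension of $\Gamma(A_{(1,1)}^*)$ by $\Gamma(A^*H\otimes A^*V)$. Hence the images of the generators in Theorem \ref{free} generate $W(\D)$ freely. So $\psi$ lifts to an isomorphism of bigraded algebras $\Psi\colon\W(G)\to W(\D)$. It commutes with $d_1$, since it does so on the generators.

Now exchange the two directions. This changes the sign of $\ve$ in degree $(1,1)$, and also the sign of the identification of $W^{1,1}$ with cochains. The function $T^2f$ is invariant under the flip. So we obtain the same map $\Psi$, which hence commutes with $d_2$ as well. The last claim follows from Theorem \ref{main}.
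\end{proof}

In particular, this confirms the expectation of \cite{JM} for the three classes of double Lie groupoids considered there.

\begin{cor}
Let $D$ be a full double Lie groupoid and $k\geq1$. Assume that $H$ and $V$ have $k$-acyclic source fibers, and that the double source map has $(k-1)$-acyclic fibers. Then $\ve\colon H^i(G)\to H^i(\Tot W(\D))$ is bijective for $i\leq k$ and injective for $i=k+1$.
\end{cor}
\begin{proof}
We check the hypothesis of Theorem \ref{vanEst}. For $r=2$, the relevant fibers are source fibers of $V$. For $r=1$, they are source fibers of the groupoids $G_{(1,l)}\rightrightarrows G_{(0,l)}$, and it suffices that these are $(k-l)$-acyclic. For $l=0$ the groupoid is $H$. For $l\geq1$, a source fiber maps to a source fiber of level $l-1$ by a base change of the double source map. It is thus $(k-1)$-acyclic, by Lemma \ref{fiberwise} and induction.
\end{proof}

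\begin{example}
For the strict Lie $2$-group of a crossed module $N\to H$, the corollary applies if $H$ is $k$-connected and $N$ is $(k-1)$-connected. For $N=S^1$ and trivial $H$ it applies with $k=1$. In this case $H^2(G)=\Hom(S^1,\R)=0$, while $H^2(\Tot W(\D))=\R$. So surjectivity can fail in degree $k+1$, even when the sides are trivial.
\end{example}

\subsection{Symplectic double groupoids and Courant algebroids}
Assume that $D$ carries a symplectic form $\omega$ that is multiplicative for both groupoid structures. Mehta and Tang \cite{MT} proposed $(\Wb D,\pr_{(1,1)}^*\omega)$ as an integration of the double of the Lie bialgebroid $(AH,AV)$.

We use three known facts. Courant algebroids are equivalent to non-negatively graded manifolds with a symplectic form of degree $2$ and a homological vector field preserving it \cite{Roy}. Under this equivalence, the invariant Lagrangian submanifolds with the same base correspond to Dirac structures, with their induced Lie algebroids \cite{Sev2}. Finally, two transverse Dirac structures form a Lie bialgebroid, whose double is the ambient Courant algebroid \cite{LWX}.

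\begin{cor}
The pair $(\Wb D,\pr_{(1,1)}^*\omega)$ differentiates to a Courant algebroid structure on $AH\oplus AV$. It is the double of the Lie bialgebroid formed by $AH$ and $AV$, which are paired by $\omega$ up to a conventional constant.
\end{cor}
\begin{proof}
By Theorem \ref{main} and Remark \ref{forms}, we can work with $\Tot\W(G)$ and $\ve(\omega)$. The submanifolds $H$ and $V$ of $D$ are Lagrangian, so $\omega$ is normalised. Since $\omega$ is closed and $\delta_1\omega=\delta_2\omega=0$, the $2$-form $\ve(\omega)$ is closed, has degree $(1,1)$, and is preserved by $d_1$ and $d_2$.

Use \eqref{DK} to write $T_mD=\bigoplus_{I\subseteq\{1,2\}}T_I$, with $T_mH=T_\emptyset\oplus T_{\{1\}}$ and $T_mV=T_\emptyset\oplus T_{\{2\}}$. As these subspaces are Lagrangian, $\omega(T_I,T_J)=0$ unless $I\cup J=\{1,2\}$, and $T_I$ has the same dimension as $T_{I^c}$. So $\omega_m$ is block triangular with square diagonal blocks $T_I\times T_{I^c}$, and these blocks are nondegenerate. By \eqref{gens}, they are up to signs the components of $\ve(\omega)$ at $m$. Hence $\ve(\omega)$ is symplectic and defines a Courant algebroid structure on $AH\oplus AV$. Its pairing is given by the block $T_{\{1\}}\times T_{\{2\}}$.

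The ideal $\W(G)^{\bullet,\geq1}$ is preserved by both differentials, and the quotient is the Chevalley--Eilenberg algebra of $AH$. The corresponding submanifold has half the dimension, and $\ve(\omega)$ vanishes on it for degree reasons. So $AH$ is a Dirac structure, with its given Lie algebroid structure. By symmetry the same holds for $AV$, and the two are transverse.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AKR} D.~\'Alvarez, K.~Krishna and S.~Ronchi, \emph{Morphisms of double Lie groupoids: a simplicial approach}, arXiv:2609.32553.
\bibitem{AC} C.~Angulo and M.~Cueca, \emph{The van Est homomorphism for strict Lie 2-groups}, preprint (2024).
\bibitem{AM} M.~Artin and B.~Mazur, \emph{On the van Kampen theorem}, Topology 5 (1966).
\bibitem{Buc} N.~Buchdahl, \emph{On the relative de Rham sequence}, Proc. Amer. Math. Soc. 87 (1983).
\bibitem{CdH} A.~Cabrera and M.~del Hoyo, \emph{Geometric differentiation of simplicial manifolds}, arXiv:2602.09885.
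\bibitem{Cra} M.~Crainic, \emph{Differentiable and algebroid cohomology, van Est isomorphisms, and characteristic classes}, Comment. Math. Helv. 78 (2003).
\bibitem{Dor} F.~Dorsch, \emph{On the local Kan structure and differentiation of simplicial manifolds}, arXiv:2402.07857.
\bibitem{HJ} M.~Heuer and M.~Jotz Lean, \emph{Multiple vector bundles: cores, splittings and decompositions}, Theory Appl. Categ. 35 (2020).
\bibitem{JM} M.~Jotz and L.~Mu\ss m\"acher, \emph{Three explicit examples of Lie 2-groupoids}, arXiv:2608.17811.
\bibitem{Jur} B.~Jur\v co, \emph{From simplicial Lie algebras and hypercrossed complexes to differential graded Lie algebras via 1-jets}, J. Geom. Phys. 62 (2012).
\bibitem{LRWZ} D.~Li, L.~Ryvkin, A.~Wessel and C.~Zhu, \emph{Differentiating $L_\infty$ groupoids}, arXiv:2309.00901.
\bibitem{LBS} D.~Li-Bland and P.~\v Severa, \emph{Integration of exact Courant algebroids}, arXiv:1101.3996.
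\bibitem{LWX} Z.-J.~Liu, A.~Weinstein and P.~Xu, \emph{Manin triples for Lie bialgebroids}, J. Differential Geom. 45 (1997).
\bibitem{Mac} K.~Mackenzie, \emph{Double Lie algebroids and second-order geometry, I and II}, Adv. Math. 94 (1992) and 154 (2000).
\bibitem{Meh} R.~A.~Mehta, \emph{$Q$-groupoids and their cohomology}, Pacific J. Math. 242 (2009).
\bibitem{MT} R.~A.~Mehta and X.~Tang, \emph{From double Lie groupoids to local Lie 2-groupoids}, Bull. Braz. Math. Soc. 42 (2011).
\bibitem{MP} E.~Meinrenken and J.~Pike, \emph{The Weil algebra of a double Lie algebroid}, Int. Math. Res. Not. (2021).
\bibitem{Pri} J.~P.~Pridham, \emph{Shifted Poisson and symplectic structures on derived $N$-stacks}, J. Topol. 10 (2017).
\bibitem{Rog} C.~L.~Rogers, \emph{Higher differentiation via higher formal groupoids}, arXiv:2512.12979.
\bibitem{Roy} D.~Roytenberg, \emph{On the structure of graded symplectic supermanifolds and Courant algebroids}, Contemp. Math. 315 (2002).
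\bibitem{Sev2} P.~\v Severa, \emph{Some title containing the words ``homotopy'' and ``symplectic'', e.g.\ this one}, Trav. Math. 16 (2005).
\bibitem{Sev} P.~\v Severa, \emph{$L_\infty$ algebras as 1-jets of simplicial manifolds (and a bit beyond)}, arXiv:math/0612349.
\bibitem{Ste} D.~Stevenson, \emph{D\'ecalage and Kan's simplicial loop group functor}, Theory Appl. Categ. 26 (2012).
\bibitem{Vor} Th.~Voronov, \emph{$Q$-manifolds and Mackenzie theory}, Comm. Math. Phys. 315 (2012).
\end{thebibliography}

\end{document}
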